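\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}

\title[Non-$k$-equal immersions in codimension one]{A convergent Taylor tower for non-$k$-equal immersions in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ibar}{\overline{\Imm}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hIBim}{\operatorname{hIBim}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
We study spaces of oriented hypersurfaces immersed in Euclidean space without $k$-fold points by applying manifold calculus to the target instead of the source. We prove that the resulting tower converges for every $k\geq5$, in every dimension. At the end we show that in every dimension the usual Goodwillie--Weiss tower fails to converge for infinitely many $k$.
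\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $M$ be a compact oriented manifold of dimension $m\geq1$, possibly with boundary, and let $n=m+1$. We write $\Imm$ either for the space of immersions $M\looparrowright\R^n$ or for the space of \emph{long} immersions $\R^m\looparrowright\R^n$, which are standard outside a compact set. For a closed subset $K\subset\R^n$ put
$$
\Imm^{(k)}_K=\{f\in\Imm \mid \text{every point of $K$ has fewer than $k$ preimages}\}.
$$
For $K=\R^n$ this is the space $\Imm^{(k)}$ of \emph{non-$k$-equal immersions}. We will recover its homotopy type from the spaces $\Imm^{(k)}_S$ with $S$ finite.

Dobrinskaya and Turchin \cite[Section~11]{DT} consider the Goodwillie--Weiss tower of non-$k$-equal immersions in any positive codimension. They express its limit through the bimodule $\calB_n^{(k)}$ of non-$k$-overlapping discs and leave its convergence open; see also \cite{DuT}. For embeddings, that is for $k=2$, convergence in codimension at least three is due to Goodwillie, Klein and Weiss \cite{GK,GW}. For $k\geq3$, the first stages were studied by Schreiner, \v Sar\v cevi\'c and Voli\'c \cite{SSV}. Arone and \v Sar\v cevi\'c \cite{AS1,AS2} identified the values on unions of discs and estimated the connectivity of the layers of the homological tower. For the related problem of removing $k$-fold points from maps of complexes, Whitney tricks are available in codimension at least two and in a restricted range of dimensions \cite{AMSW,MW}.

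Codimension one has two special features. A hypersurface separates the ambient space, so that each multiple point carries an integer index. Such indices are familiar for plane curves \cite{V1,V2}, and we will use them to show that the usual tower gives a wrong answer. Also, the discriminant of immersions with a $k$-fold point has expected codimension $k-n$. For fixed $k$ and large $n$ this number is negative, and general position does not even decide whether $\Imm^{(k)}$ is empty.

We therefore keep the whole source and let the set $K$ vary. Manifold calculus in a subset of the target was used by Tillmann and Weiss \cite{TW} to study complements of submanifolds. The main work is a multiple disjunction theorem for the spaces $\Imm^{(k)}_K$. To prove it, we run a regular homotopy and stop every point that is about to create an unwanted multiple point. Stopped points force others to stop, and we have to bound this chain reaction. The procedure is related to sunny collapsing \cite{Z,G}. The idea of proving multiple disjunction directly by corrugation and transversality comes from Mu\~noz-Ech\'aniz \cite{ME}, who outlines such a proof for embeddings of handle codimension at least three.

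\subsection{Notation}

We put $I=[0,1]$ and regard $M$ as a submanifold of a Euclidean space. Immersions are of class $C^1$, and long ones carry the colimit topology. Our spaces are open in $\Imm$, so using smooth immersions would not change their weak homotopy types. A \emph{family} over a compact space $P$ is a map $M\times P\to\R^n$ defined by a continuous map $P\to\Imm$. In a family, and in all nearby ones, distinct points with the same image stay a definite distance apart. \emph{Generic} means belonging to a suitable residual set.

\subsection{Main results}

In Section~\ref{s:target} we define a tower $\Imm\simeq\mathbf T_0\leftarrow\mathbf T_1\leftarrow\mathbf T_2\leftarrow\cdots$ under $\Imm^{(k)}$. Its stage $\mathbf T_j$ is a homotopy limit of spaces equivalent to $\Imm_S^{(k)}$ with $|S|\leq j$.

\begin{theorem}\label{t:main}
For all $m\geq1$, $k\geq5$ and $j\geq1$, the map $\Imm^{(k)}\to\mathbf T_j$ is $\bigl((j+1)(k-4)-m\bigr)$-connected. In particular, $\Imm^{(k)}\to\holim_j\mathbf T_j$ is a weak equivalence.
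\end{theorem}

\begin{corollary}
Let $k\geq5$, $j\geq1$ and $(j+1)(k-4)>m$. An immersion is regularly homotopic to one without $k$-fold points if and only if its class lifts to $\pi_0\mathbf T_j$. The set $\pi_0\mathbf T_j$ classifies non-$k$-equal immersions up to regular homotopy without $k$-fold points.
\end{corollary}

Let $\Ibar_c^{(k)}(\R^m,\R^n)$ be the homotopy fiber of $\Imm^{(k)}\to\Imm$ over the standard long immersion.

\begin{theorem}\label{t:div}
For every $m\geq1$ and every odd $k\geq m+4$, the space $\Ibar_c^{(k)}(\R^m,\R^{m+1})$ is not weakly equivalent, as a based space, to the limit of its usual Goodwillie--Weiss tower.
\end{theorem}

Our proof of Theorem~\ref{t:main} does not cover $k=3,4$, and we do not claim that the estimate is sharp.

\section{Manifold calculus in the target}\label{s:target}

Let $\calO$ be the poset of open subsets of $\R^n$ with compact complement. Equivalently, these are the open subsets of a closed disc that contain its boundary. For $U\in\calO$ set
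$$
G(U)=\holim_{K\subset U}\Imm_K^{(k)},
$$
where $K$ runs over closed subsets of $\R^n$ with bounded complement. Thus $G(\R^n)\simeq\Imm^{(k)}$. A compactly supported diffeomorphism $\varphi$ of $\R^n$ carries $\Imm_K^{(k)}$ to $\Imm_{\varphi(K)}^{(k)}$. By isotopy extension, $G$ is a good cofunctor in the sense of \cite{W}.

The space $\Imm_K^{(k)}$ is the union of the open subspaces $\Imm_{K'}^{(k)}$, where $K'$ runs over closed neighborhoods of $K$ with bounded complement. Hence $G(U)\simeq\Imm_K^{(k)}$ when $U\in\calO$ is an open regular neighborhood of $K$ together with the end of $\R^n$. We define
$$
\mathbf T_j=T_jG(\R^n)=\holim_{U\in\calO_j}G(U),
$$
where $\calO_j$ consists of the disjoint unions of a collar of the end and at most $j$ open discs. For such $U$ we have $G(U)\simeq\Imm_S^{(k)}$, where $S$ is the set of centers.

Here is the multiple disjunction theorem.

\begin{theorem}\label{t:disj}
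Let $k\geq5$ and $r\geq1$. Let $K_0\subset\R^n$ be closed. Let $K_1,\ldots,K_r\subset\R^n$ be pairwise disjoint compact sets, with $K_i$ contained in a finite union of submanifolds of dimension at most $q_i$. Then the $r$-cube
$$
S\longmapsto\Imm^{(k)}_{K_0\cup\bigcup_{i\notin S}K_i},\qquad S\subset\{1,\ldots,r\},
$$
is $\bigl(-m+\sum_{i=1}^r(n+k-4-q_i)\bigr)$-cartesian.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A good cofunctor $G$ is \emph{$\rho$-analytic with excess $c$} if the cubes obtained by attaching $r\geq2$ disjoint pieces of relative handle indices $q_i<\rho$ are $(c+\sum(\rho-q_i))$-cartesian. In that case $G(U)\to T_jG(U)$ is $(c+(j+1)(\rho-q))$-connected whenever $j\geq1$ and $U$ has handle index at most $q<\rho$ relative to the boundary \cite[Theorem~2.3 and Section~5]{GW}. Theorem~\ref{t:disj}, applied to spines of the pieces, gives this property with $\rho=n+k-4$ and $c=-m$. Take $U=\R^n$ and $q=n$.
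\end{proof}

Theorem~\ref{t:disj} is proved in Sections~\ref{s:elim} and~\ref{s:count}, by applying Proposition~\ref{p:freeze} below $r$ times. We assume that the source is compact until the end of Section~\ref{s:count}.

\section{General position and the freezing construction}\label{s:freeze}

\begin{lemma}\label{l:gp}
Let $A$ be a compact subset of a Euclidean space and $F\colon A\to\R^n$ a Lipschitz map. Let $Q$ be a $\sigma$-compact subset of a manifold of dimension less than $ne$. Let $y_1,\ldots,y_e\colon Q\to A$ and $z_1,\ldots,z_e\colon Q\to\R^n$ be locally Lipschitz, with $y_1(\xi),\ldots,y_e(\xi)$ always distinct. After a generic smooth map is added to $F$, no $\xi\in Q$ satisfies $F(y_l(\xi))=z_l(\xi)$ for all $l$.
\end{lemma}

\begin{proof}
We may assume $Q$ compact, so that the conclusion is an open condition. For density, add polynomial maps of degree at most $e$. Those that solve the equations at $\xi$ form an affine subspace of codimension $ne$, which depends on $\xi$ in a locally Lipschitz way. The union of these subspaces has measure zero.
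\end{proof}

Let $P$ be a cube of dimension $p$, and put $X=M\times P$ and $Y=X\times I$. We call the last coordinate of $y=(x,w,s)\in Y$ its \emph{time}. Let $g\colon Y\to\R^n$ be a Lipschitz family over $P\times I$.

A \emph{record} of length $a$ is a tuple $(z;y_1,\ldots,y_a)\in\R^n\times Y^a$ whose entries $y_l=(x_l,w,s_l)$ have the same parameter $w$. We call $z$ its \emph{location}. It is a \emph{record of $g$} if the $x_l$ are distinct, the $s_l$ are equal, and $g(y_l)=z$ for all $l$.

A \emph{cut} is a pair $(h,\sigma)$ consisting of a family $h$ over $P$ and a continuous function $\sigma\colon X\to I$. One should think of $\sigma(x,w)$ as the time at which the point $x$ is stopped. A \emph{record of the cut} is a record with distinct $x_l$ such that $s_l=\sigma(x_l,w)$ and $h(x_l,w)=z$ for all $l$.

Fix a subdivision of $I$ into closed \emph{grid intervals} with rational endpoints, and give each of them a sign. A \emph{box} is a set $B\times J$, where $B\subset X$ is compact and $J$ is a closed subinterval of a grid interval, again with rational endpoints. We say that $g$ is \emph{monotone} on the box if there are an open neighborhood $V\times V'$ of $B$, with $V$ an oriented chart of $M$, and a matrix $A\in GL_n(\R)$ with two properties:
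\begin{itemize}
\item $\det A$ has the sign of the grid interval;
\item $A^{-1}g(\cdot,w,\cdot)-\mathrm{id}$ is $\frac1{10}$-Lipschitz on $V\times J$ for every $w\in V'$.
\end{itemize}
Given a collection of boxes, a record is \emph{separated} if each box contains $y_l$ for at most one index $l$.

\begin{proposition}\label{p:freeze}
Suppose given finitely many boxes on which $g$ is monotone, and a Lipschitz function $s_0\colon P\to I$. For $c=1,2$ let $\calC_c$ be a closed, permutation invariant set of records of length $a_c\geq4$. Call these records forbidden, and assume that the cut $(g(\cdot,s_0),s_0)$ has no forbidden records. Let $L\geq2(p+m)$ and $\eps>0$.

Then there are sets $\emptyset=Z^0\subset Z^1\subset\cdots\subset Z^L\subset X$ and a homotopy from this cut to a Lipschitz cut $(h,\sigma)$, with the following properties.
\begin{enumerate}[\rm(1)]
\item Every cut $(h',\sigma')$ of the homotopy has no forbidden records, and satisfies $|h'-g(\cdot,\sigma')|<\eps$ and $\sigma'>s_0-\eps$. All records of $(h,\sigma)$ are separated.
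\item Outside the $\eps$-neighborhood of $Z^L$ we have $\sigma=1$, and $h-g(\cdot,1)$ is $\eps$-Lipschitz. On the same set, $|\partial_xh'-(\partial_xg)(\cdot,\sigma')|<\eps$ throughout the homotopy.
\item For each $(x,w)\in Z^{e+1}$ there are $c\in\{1,2\}$, a point $y=(x,w,s)$ that is an entry of some element of $\calC_c$, and a separated record $(z;y_1,\ldots,y_{a_c})\in\calC_c$ with parameter within $\eps$ of $w$, such that:
\begin{itemize}
\item $g(y)$ and all $g(y_l)$ are within $\eps$ of $z$;
\item the entries $y_l$ that do not lie over the $\eps$-neighborhood of $Z^e$ have their times in one grid interval and within $\eps$ of each other;
\item if no entry lies over this neighborhood, the record is within $\eps$ of a record of $g$ that belongs to $\calC_c$.
\end{itemize}
\end{enumerate}
\end{proposition}

The essential point is that $L$ depends only on the dimensions.

\section{Proof of Proposition~\ref{p:freeze}}

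\subsection{Corrugation}

Choose a smooth map $\nu\colon Y\to\R^n$ within $\frac12$ of the positive unit normal $\mathbf n$ of $g$, and a number $R>4\operatorname{Lip}(g)$. Subdivide $I$ at the points $c_i=i\Delta$, where $\Delta$ is small and all endpoints of grid intervals and boxes are among the $c_i$. Put $g_i=g(\cdot,c_i)$ and $\nu_i=\nu(\cdot,c_i)$. Let $\varsigma_i$ be the sign of the grid interval containing $[c_i,c_{i+1}]$.

Consider the boxes with $J\supset[c_i,c_{i+1}]$. Choose a smooth function $\chi_i$ on $X$ that is negative on their sets $B$ and greater than $1$ outside the union of their neighborhoods $V\times V'$. There are finitely many collections of boxes, so we can bound the $\chi_i$ in $C^1$ independently of $\Delta$. We take them generic in the following sense: any finite system of equations $\chi_i(x,w)=0$, with common $w$ and distinct pairs $(i,x)$, is cut out transversally. This is possible by parametric transversality.

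Let $\beta\colon\R\to I$ be smooth, with zero set $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. Put $b_i=c_i+\frac12\Delta\,\beta(\chi_i)$. Define a Lipschitz map $F\colon Y\to\R^n$ by
$$
F=g_i-\varsigma_iR\,(s-c_i)\,\nu_i\qquad\text{for }c_i\leq s\leq b_i,
$$
and by requiring that $F$ be affine in $s$ for $b_i\leq s\leq c_{i+1}$, with final value $g_{i+1}$. We call these two kinds of regions \emph{layers}.

In a layer of the second kind a point moves along the vector
$$
v_i=g_{i+1}-g_i+\tfrac12\varsigma_iR\Delta\,\beta(\chi_i)\,\nu_i.
$$
We have $|v_i|\leq C\Delta$ and $\varsigma_i\langle v_i,\mathbf n(\cdot,c_i)\rangle\geq\kappa\Delta$, with $C,\kappa>0$ independent of $\Delta$. Where $\beta(\chi_i)=1$, the second inequality follows from the choice of $R$. Elsewhere it follows from monotonicity, since the last summand has the favorable sign.

So in every layer the direction of motion is uniformly transverse to $g_i$. The intermediate maps tend to $g_i$ in $C^1$, uniformly as $\Delta\to0$. Hence there is $\delta>0$, independent of small $\Delta$, with the following property.
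\begin{equation}\label{eq:layer}
\parbox{.85\textwidth}{On each layer, for fixed $w$, the map $F$ is the restriction of a $C^1$ local diffeomorphism, and $F(x,w,s)\neq F(x',w,s')$ if $0<|x-x'|<\delta$.}
\end{equation}

On a box, $F$ is the piecewise affine interpolation of $g$ in time. Thus $A^{-1}F-\mathrm{id}$ is $\frac15$-Lipschitz there, and $F$ is injective on the box for fixed $w$. Once $\Delta$ is fixed, we add to $F$ a generic smooth map, small enough to preserve these properties.

\subsection{Moves}

Before fixing $\Delta$, choose a smooth partition of unity $\rho_1,\ldots,\rho_N$ on $M$ with supports of diameter less than $\delta$. Cross each layer in $N$ moves, where the $l$-th move raises the time by $\rho_l$ times the height of the layer. This gives functions $0=\phi_0\leq\cdots\leq\phi_H=1$ on $X$, with $H=2N/\Delta$. Extend them linearly to real indices, and put
$$
\sigma_i(x,w)=\phi_{\max(i,Hs_0(w))}(x,w),\qquad 0\leq i\leq H.
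$$
For a function $\sigma$ write $F_\sigma=F(\cdot,\sigma)$. If $\Delta$ is small, $\phi_{Hs}$ is close to $s$ and $F_{\phi_{Hs}}$ is $C^1$-close to $g(\cdot,s)$ as a function of $x$. So the linear homotopy from the initial cut to $(F_{\sigma_0},\sigma_0)$ has no forbidden records.

Fix $\eta>0$. Before the $i$-th move we have a cut $(F_\sigma,\sigma)$ without forbidden records, and a closed set $W_{i-1}(\eta)\subset X$ outside which $\sigma=\sigma_{i-1}$. We start with $\sigma=\sigma_0$ and $W_0(\eta)=\emptyset$.

A \emph{threat} to the $i$-th move is a forbidden record with distinct $x_l$ and with $F(y_l)=z$ for all $l$, such that $y_2,\ldots,y_a$ lie on the graph of $\sigma$ and
$$
(x_1,w)\notin W_{i-1}(\eta),\qquad\sigma_{i-1}(x_1,w)<s_1\leq\sigma_i(x_1,w).
$$
Let $W'$ be the union of $W_{i-1}(\eta)$ and the points $(x_1,w)$ of all threats. Let $W_i(\eta)$ be its closed $\eta$-neighborhood. Choose a smooth $\psi\colon X\to I$ that vanishes near $\overline{W'}$ and equals $1$ outside $W_i(\eta)$. The $i$-th move is the homotopy
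$$
\sigma+\theta\psi\cdot(\sigma_i-\sigma_{i-1}),\qquad0\leq\theta\leq1.
$$

The graph changes only away from $W_{i-1}(\eta)$, where it stays in one layer. By \eqref{eq:layer} we therefore get a homotopy of immersions. Also by \eqref{eq:layer}, a record of one of the new cuts has at most one entry that has moved. If the record is forbidden, exactly one entry has moved, so it is a threat. This is impossible because $\psi=0$ on $W'$.

After $H$ moves we obtain $(h,\sigma)$. Its records are separated, and so are all threats, because $F$ is injective on boxes. This proves (1). Property (2) holds outside $W_H(\eta)$.

\subsection{Length of the chain reaction}

Let $W_i$ be the set of accumulation points of the sets $W_i(\eta)$ as $\eta\to0$. A \emph{limit threat} of move $i$ is a limit of threats to that move as $\eta\to0$. Call an entry \emph{old} if it lies over $W_{i-1}$, and \emph{new} otherwise. From \eqref{eq:layer} we get two facts.
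\begin{itemize}
\item New entries lie in one layer, and their source points are at least $\delta$ apart. With at most one exception they lie on the graph of $\sigma_{i-1}$.
\item An old entry is repeated at most as many times as layers are needed to cover a neighborhood of it. So it occurs at most three times. If it is repeated, its time is some $c_{i'}$ or $b_{i'}(x,w)$. If it occurs three times, its time is $c_{i'}$ and $\chi_{i'}(x,w)=0$.
\end{itemize}

Fix $w$. For each location $z$ and each $c$, choose a limit threat in $\calC_c$ at $z$ with least move number, if there is one. Suppose $(x,w)\in W_i\setminus W_{i-1}$. Then some $y=(x,w,s)$ is an entry of a limit threat of move $i$. Fix such a $y$ and call it the \emph{exit} of $x$. Call the chosen limit threat with the same $z$ and $c$ the \emph{cause} of $x$.

The old entries of the cause lie over $W_{i-1}$. So we can define the \emph{depth} of $x$ recursively, as one plus the largest depth of their source points; the depth is one if there are none. Let $Z^e\subset W_H$ be the set of points of depth at most $e$.

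We claim that $Z^L=W_H$. Starting from a point of $W_H$, collect its exit and cause, then the exits and causes of the old source points of that cause, and so on. Let $E\subset Y$ be the set of all collected exits and entries. Suppose it involves $\ell$ source points and $q$ locations. Regard the elements of $E$ as edges joining source points to locations. This graph is connected, so its Euler characteristic satisfies
$$
\chi=\ell+q-|E|\leq1.
$$

At each location $z$ select a collected cause with least move number. Mark its distinct old entries, and let $o_z$ be their number. The exit of a point $x$ is never marked, because $x$ is not yet old for the cause selected at that location. Hence every source point has an unmarked edge, and
$$
\sum_zo_z\leq|E|-\ell=q-\chi.
$$

By the two facts above, the cause selected at $z$ imposes at least $3-o_z$ conditions. Each of them either prescribes a time as a Lipschitz function of $(x,w)$ or has the form $\chi_{i'}(x,w)=0$. Before we impose the $n|E|$ equations $F(y)=z$, configurations of the given combinatorial type thus depend on at most
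$$
p+m\ell+nq+|E|-\sum_z(3-o_z)
$$
parameters. There are countably many types, and $F$ is generic. Lemma~\ref{l:gp} gives
$$
0\leq p+m\chi-2q+\sum_zo_z\leq p+(m-1)\chi-q\leq p+m-1-q.
$$
We collected at most $2q$ causes, and move numbers decrease strictly along a chain of causes. So the depth is at most $2q\leq L$, as claimed.

For small $\eta$ the set $W_H(\eta)$ lies in the $\eps$-neighborhood of $W_H=Z^L$, which gives (2). For (3), take the exit of $x$ and a threat sufficiently close to its cause. The first two assertions of (3) hold once $\Delta$ and the perturbation of $F$ are small.

In the situation of the third assertion the cause has no old entries. Its source points are then at least $\delta$ apart, and its times differ by at most $\Delta$. As $\Delta$ and the perturbation tend to zero, such records accumulate only at records of $g$ in the closed set $\calC_c$. So the third assertion holds as well. \qed

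\section{Eliminating the parameters}\label{s:elim}

We now begin the proof of Theorem~\ref{t:disj}. For $t\in I^r$ put $K(t)=K_0\cup\bigcup_{t_i=0}K_i$, and let $\partial_1I^r=\{t\mid\max_it_i=1\}$. Call a family with a parameter $t\in I^r$ \emph{admissible} if its members at $t$ lie in $\Imm^{(k)}_{K(t)}$.

The space of admissible families over $I^r$ is equivalent to the initial vertex of the cube. The space of admissible families over $\partial_1I^r$ is the homotopy limit of the other vertices. Let $D$ be a cube of dimension
\begin{equation}\label{eq:d}
d\leq-m+\sum_{i=1}^r(n+k-4-q_i).
\end{equation}
We have to show that an admissible family $f$ over
$$
\Gamma=(D\times\partial_1I^r)\cup(\partial D\times I^r)
$$
is admissibly homotopic to one that extends admissibly over $D\times I^r$.

\subsection{Preparation}

Extend $f$ to a family of immersions over $D\times I^r$ by a retraction onto $\Gamma$. After replacing each $t_i$ by $\min(2t_i,1)$, we may assume that it is admissible at $(u,t)$ whenever $u\in\partial D$ or $\max_it_i\geq\frac12$. This is an open condition, so we may take $f$ smooth on
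$$
\Lambda=M\times D\times I^r.
$$

Add to $f$ the term $\sum_i\omega(t_i)\mathbf n$, where $\mathbf n$ is its unit normal and $\omega$ is a sawtooth function of large slope and small amplitude. The intervals of linearity of $\omega$, with the signs of its slopes, will be our grid intervals. Over each of them the derivative of $f$ in $(x,t_j)$ is continuous, and its determinant has the sign of the interval. Finally add a small generic smooth map. From now on $f$ is fixed.

We call points $\lambda=(x,u,t)\in\Lambda$ \emph{labels}, and $t$ the \emph{time vector} of $\lambda$. Put $t_{>j}=(t_{j+1},\ldots,t_r)$ and $\pi_j\lambda=(x,u,t_{>j})$.

\subsection{The inductive statement}

Let $P_j=D\times I^r\times I^{r-j}$, with coordinates $(u,v,t_{>j})$, so that $P_{j-1}=P_j\times I$. The extra parameter $v$ specifies starting times.

For $0\leq j\leq r$ we will construct a sequence of Lipschitz families $g^j_\alpha$ over $P_j$ and continuous maps $\tau^j_\alpha\colon M\times P_j\to I^j$, for $\alpha=1,2,\ldots$. The \emph{label} of a point $(x,u,v,t_{>j})$ is $(x,u,\tau^j_\alpha,t_{>j})\in\Lambda$. In this section we measure distances between records by their locations, their parameters $v$, and the labels of their entries. All limits are taken along subsequences as $\alpha\to\infty$.

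A record of length $k$ is \emph{$j$-bad} if $u\in\partial D$ and $z\in K(0)$, or if one of its labels satisfies $\max_it_i\geq\frac12$ and
$$
z\in K(t)\cup\bigcup_{i\leq j,\ v_i=0}K_i.
$$
This is a closed condition.

We will also construct closed sets $Z_j\subset M\times D\times I^{r-j}$ for $j\geq1$. They determine two closed subsets of $\Lambda$:
\begin{align*}
\Lambda_j&=\{\lambda\mid\text{for each $1\leq i\leq j$, either }t_i=1\text{ or }\pi_i\lambda\in Z_i\},\\
\Omega_j&=\{\lambda\mid\text{for some $1\leq i\leq j$, }t_1=\cdots=t_i=1\text{ and }\pi_i\lambda\in Z_i\}.
\end{align*}
Geometrically, stopped points trail thin fingers behind the hypersurface. The set $\Lambda_j$ contains the limit of the hypersurface with its fingers, and $\Omega_j$ contains the bases of the fingers. We require the following properties.

\begin{enumerate}[(P1)]
\item The difference between $g^j_\alpha$ at a point and $f$ at its label tends uniformly to zero. Every label satisfies $t_i\geq v_i-1/\alpha$ for $i\leq j$.
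\item Let $i\leq j$. If labels with $t_i<1$ converge to $\lambda$, then $\pi_i\lambda\in Z_i$. In particular, all limits of labels lie in $\Lambda_j$.
\item Suppose $(x,u,1,\ldots,1,t_{>j})\notin\Omega_j$. On some neighborhood of $(x,u,t_{>j})$, with $v$ arbitrary, $\tau^j_\alpha=(1,\ldots,1)$ for large $\alpha$, and the Lipschitz constant of the difference in (P1) tends to zero.
\item No record of $g^j_\alpha$ is $j$-bad. Every limit of records of $g^j_\alpha$ of length $k$ is a record of $f$: it has $k$ distinct source points and a single time vector.
\item If all four labels of a sequence of records of $g^j_\alpha$ of length $4$ converge to the same $\lambda$, then $\lambda\in\Omega_j$.
\end{enumerate}

For $j=0$ take $g^0_\alpha=f$, independent of $v$ and $\alpha$.

\subsection{The inductive step}

We apply Proposition~\ref{p:freeze} to $g=g^{j-1}_\alpha$, with $P=P_j$, time $s=t_j$, starting time $s_0=v_j$, and $L=2(d+2r+m)$.

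Call a point of $M\times P_{j-1}$ \emph{tame} if (P3) for $j-1$ applies to it. By (P3) and the preparation of $f$, there is a countable list of boxes with two properties. On each of them $g^{j-1}_\alpha$ is monotone for large $\alpha$. Also, each tame point has a neighborhood whose part over any one grid interval lies in one box. For given $\alpha$ we use those of the first $\alpha$ boxes on which $g^{j-1}_\alpha$ is monotone. Consequently:
\begin{equation}\label{eq:tame}
\parbox{.85\textwidth}{In a sequence of separated records, at most two entries converge to a given tame point. If two do, their times eventually lie in no common grid interval.}
\end{equation}

Let $\calC_1$ consist of the records of length $4$ that satisfy two conditions:
\begin{itemize}
\item each of the four labels has $t_i\leq1-1/\alpha$ for some $i<j$;
\item the distance to every record of $g^{j-1}_\alpha$ of length $4$ is at least $1/\alpha$.
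\end{itemize}
Let $\calC_1^\circ$ be the open set defined by the corresponding strict inequalities. Let $\calC_2$ consist of the records of length $k$ that have no subrecord in $\calC_1^\circ$ and are either $j$-bad or at distance at least $1/\alpha$ from every record of $g^{j-1}_\alpha$ of length $k$.

Both $\calC_1$ and $\calC_2$ are closed. A forbidden record of $g^{j-1}_\alpha$ must be $j$-bad, but by (P4) it is not $(j-1)$-bad. Therefore
\begin{equation}\label{eq:seed}
\text{it has length $k$, with $z\in K_j$ and $v_j=0<t_j$.}
\end{equation}
In particular there is none at time $t_j=v_j$, and the proposition applies.

Choose $\eps<1/\alpha$ so small that $\eps$-close points have $(1/\alpha)$-close labels. We obtain a cut $(h,\sigma)$ and sets $Z^e(\alpha)$. Put
$$
g^j_\alpha=h,\qquad\tau^j_\alpha=\bigl(\tau^{j-1}_\alpha(\cdot,\sigma),\sigma\bigr).
$$
Let $Z_j^e$ be the set of accumulation points of the sets $Z^e(\alpha)$, with the coordinate $v$ forgotten, and put $Z_j=Z_j^L$.

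Every new label is an old label. So (P1)--(P3) follow from their previous versions and from parts (1) and (2) of the proposition.

No cut of the homotopy has a record in $\calC_1\cup\calC_2$. Hence its records of length $k$ are not $j$-bad, and they lie within $1/\alpha$ of records of $g^{j-1}_\alpha$. This proves (P4).

Property (P5) follows from a slightly stronger statement:
\begin{equation}\label{eq:mult}
\parbox{.85\textwidth}{In a sequence of separated records without subrecords in $\calC_1^\circ$, at most three labels converge to a given $\lambda\notin\Omega_{j-1}$.}
\end{equation}
Indeed, if $\lambda$ has $t_i=1$ for all $i<j$, then \eqref{eq:tame} applies. Otherwise four such entries would eventually be within $1/\alpha$ of a record of $g^{j-1}_\alpha$, contrary to (P5) for $j-1$. This completes the construction.

\subsection{The sets $Z_j$}

For given $j$ and $e$, call a label $\mu$ \emph{frozen} if $\pi_j\mu\in Z_j^e$. Call it \emph{special} if it is frozen or if $\pi_i\mu\in Z_i$ for some $i<j$.

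\begin{lemma}\label{l:cases}
Let $\zeta=(x,u,t_{>j})\in Z_j^{e+1}\setminus Z_j^e$. Then there is $\lambda\in\Lambda_{j-1}$ with $\pi_j\lambda=\zeta$ and the following property. Among the labels in $\Lambda_{j-1}$ with the same $(u,t_{>j})$ and with image $z=f(\lambda)$, one can find one of these:
\begin{enumerate}[\rm(a)]
\item $k$ distinct labels with the same time vector, and moreover $z\in K_j$;
\item two distinct special labels, at least one of them frozen;
\item a frozen label that lies in $\Omega_{j-1}$;
\item a frozen label, and $k-3$ distinct labels that share a time vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:freeze}(3) to points converging to $\zeta$. Pass to a subsequence on which $c$ is constant and all data converge. Let $\lambda$ be the limit label of $y$. By (P1) and (P2), all the limit labels lie in $\Lambda_{j-1}$ and have image $z$.

Suppose that for infinitely many $\alpha$ no entry lies over the $\eps$-neighborhood of $Z^e(\alpha)$. Then \eqref{eq:seed} and (P4) give (a). Otherwise some limit label $\mu$ of the record is frozen.

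If $c=1$, then $\lambda$ is special, by the definition of $\calC_1$ and (P2). It differs from $\mu$ because $\zeta\notin Z_j^e$. This is (b).

Let $c=2$, and suppose that (b) and (c) fail. Then $\mu\notin\Omega_{j-1}$, and $\mu$ is the only special limit label of the record. By \eqref{eq:mult} it accounts for at most three entries. The other limit labels are not special, so they have $t_i=1$ for $i<j$, and the corresponding entries converge to tame points. These entries eventually do not lie over the $\eps$-neighborhood of $Z^e(\alpha)$. So their times lie in one grid interval and have a common limit. Their limit labels are distinct by \eqref{eq:tame}, which gives (d).
\end{proof}

\section{The dimension count}\label{s:count}

\begin{proposition}\label{p:count}
Under assumption \eqref{eq:d}, every label in $\Lambda_r$ has $t_i=1$ for some $i$.
\end{proposition}

\begin{proof}
For $\zeta\in Z_j^{e+1}\setminus Z_j^e$, choose data as in Lemma~\ref{l:cases}. We call them a \emph{step} of level $j$. Its labels are $\lambda$ and those listed in the relevant case, and its location is $z$. The $k$ labels of case (a) form a \emph{seed} of level $j$.

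Define the \emph{derivation} of $\zeta$, a finite sequence of steps, by induction on $(j,e)$. For every label $\mu$ of the step, list the derivations of those points $\pi_i\mu$, $i<j$, that lie in $Z_i$. If $\mu$ is frozen, also list the derivation of $\pi_j\mu$. Then append the step itself. In cases (b)--(d) there is a frozen label, so the derivation of $\zeta$ contains a seed of level $j$ with the same $t_{>j}$ as $\zeta$.

Suppose that $\lambda^*\in\Lambda_r$ has $t_i\neq1$ for all $i$. Concatenate the derivations of $\pi_1\lambda^*,\ldots,\pi_r\lambda^*$. Let $E$ be the set of labels of all the steps, and suppose it involves $\ell$ source points and $q$ locations. All these labels have the same $u$. As before, they are the edges of a connected graph, so $\chi=\ell+q-|E|\leq1$. There is a seed of each level. Seeds of different levels have different locations, since $K_1,\ldots,K_r$ are disjoint.

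For a time vector $t$ put $t^{[i]}=(1,\ldots,1,t_{>i})$. Let $T$ be the number of distinct vectors other than $(1,\ldots,1)$ among the $t^{[i]}$, where $0\leq i\leq r$ and $t$ comes from $E$. Each such vector is determined by its first coordinate different from $1$ and by a further truncation. So, for a given combinatorial type, the time vectors of $E$ depend on $T$ parameters. Since $f$ is generic, Lemma~\ref{l:gp} gives
$$
n|E|\leq d+m\ell+T+nq-\sum_{i=1}^r(n-q_i).
$$
Put $\Phi=2|E|-2q-\ell-T$. The inequality becomes
\begin{equation}\label{eq:phi}
\Phi+\sum_{i=1}^r(n-q_i)\leq d+(m-1)\chi\leq d+m-1.
\end{equation}
We will show that $\Phi\geq r(k-4)$, which contradicts \eqref{eq:d} and \eqref{eq:phi}.

First we observe that \emph{if a label of $E$ has $t_i\neq1$, then $E$ contains a seed of level $i$ with the same $t_{>i}$.} Let the label $\mu$ belong to a step of level $j$.
\begin{itemize}
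\item If $i<j$, then $\pi_i\mu\in Z_i$, and we have included its derivation.
\item If $i=j$, use the derivation that ends with this step.
\item If $i>j$, the coordinates $t_{>j}$ are inherited from a label of a step of higher level or from $\lambda^*$. We conclude by descending induction on $j$.
\end{itemize}

It follows that every vector counted by $T$ is either the time vector of a label of $E$, or the truncation $t^{[i]}$ of the time vector of a seed of level $i$. The time vector of the label in case (c) is always of the second kind, by the definition of $\Omega_{j-1}$.

We now distribute $\Phi$ among the locations. Charge a vector of the second kind to the location of a corresponding seed. Charge any other vector counted by $T$ to the location of a label that has it as time vector. Charge each source point to one of its labels in the first step where it occurs, and thereby to a location. Let $e_z$ be the number of labels at $z$. Let $\ell_z$ and $T_z$ be the numbers of source points and vectors charged to $z$. Then
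$$
\Phi=\sum_z\Phi_z,\qquad\Phi_z=(e_z-\ell_z)+(e_z-T_z)-2.
$$

Suppose there are seeds at $z$, with $s\geq1$ distinct time vectors. They all have the same level, so $T_z\leq e_z-s(k-1)+s$. Hence $\Phi_z\geq k-4$.

Suppose there is no seed at $z$, and consider the first step with this location. The source points of its special labels occur in earlier steps, so they are charged elsewhere. According to the case of this step we get:
$$
\begin{array}{c|ccc}
&\text{(b)}&\text{(c)}&\text{(d)}\\\hline
e_z-\ell_z&\geq2&\geq1&\geq1\\
e_z-T_z&\geq0&\geq1&\geq k-4
\end{array}
$$
Since $k\geq5$, we have $\Phi_z\geq0$ in every case. There are at least $r$ locations with seeds, so $\Phi\geq r(k-4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disj}]
Take $\alpha$ large. By (P2) and Proposition~\ref{p:count}, all labels of $g^r_\alpha$ satisfy $\max_it_i\geq\frac12$. It has no $r$-bad records, so it is an admissible family over all $(u,v)\in D\times I^r$.

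Restrict the homotopy of the $j$-th inductive step to $t_{>j}=v_{>j}$. These $r$ homotopies concatenate to a homotopy from $f(\cdot,u,v)$ to $g^r_\alpha$. During the $j$-th one there are no $j$-bad records, and all labels satisfy $t_i\geq v_i-1/\alpha$ for $i\leq j$ and $t_i=v_i$ for $i>j$. So the homotopy is admissible over $\Gamma$. This proves the theorem for a compact source.

For long immersions, choose $\varrho$ so that all members of the given family are standard for $|x|\geq\varrho$ and map the ball of radius $\varrho$ into the ball of radius $\varrho$. Apply the construction to the ball $M$ of radius $\varrho+5$. Let the perturbations made in the preparation of $f$ have small $C^1$-size $\eps_0$ in $x$, with $2L\eps_0<1$.

Seeds then have locations of norm at most $\varrho+\eps_0$. By Lemma~\ref{l:cases} and induction, $|x|\leq\varrho+2e\eps_0$ on $Z_j^e$. By Proposition~\ref{p:freeze}, for large $\alpha$ all the immersions constructed are $C^1$-close to the standard one for $|x|\geq\varrho+2$. They send the rest of $M$ into the ball of radius $\varrho+3$. A fixed cutoff in the region $\varrho+4\leq|x|\leq\varrho+5$ makes them long again, and creates no multiple points.
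\end{proof}

\section{Divergence of the tower in the source}\label{s:div}

\begin{proof}[Proof of Theorem~\ref{t:div}]
Put $d=k-n\geq3$. We show that the group
$$
\pi_{d-1}\Ibar_c^{(k)}(\R^m,\R^n)=\pi_d(\Imm,\Imm^{(k)})
$$
is countable and not finitely generated, whereas $\pi_{d-1}$ of the limit of the tower is either finitely generated or uncountable. Countability holds because $\Imm$ and $\Imm^{(k)}$ are sequential colimits of open subsets of separable affine Banach spaces.

A long immersion defines a locally constant integer function on the complement of its image, the \emph{index}. It is zero far away on the negative side, and it increases by one on crossing a sheet positively. At a point of the image, define the index by first pushing all sheets through that point slightly in their positive normal directions.

Represent an element of $\pi_d(\Imm,\Imm^{(k)})$ by a smooth family whose track in the $k$-manifold $\R^n\times D^d$ is self-transverse. The track has finitely many $k$-fold points. Form the sum
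$$
\sum\xi^{\mathrm{index}}\in\mathbb F_2[\xi^{\pm1}]
$$
over these points. In a generic homotopy the $k$-fold points form curves, along which the index is constant except at $(k+1)$-fold points. At a $(k+1)$-fold point of index $i$ there cross $k+1$ branches, each with one half of index $i$ and one half of index $i+1$. Since $k+1$ is even, the sum is a homotopy invariant, and it defines a homomorphism.

The image of this homomorphism is infinite. Push a small disc of the standard hyperplane along an immersed arc that passes $N$ times through a point $z$. This changes the index at $z$ by $\pm N$. Then push $k$ more discs along embedded arcs ending at $z$, so that their normals at $z$ span $\R^n$. This changes the index by at most $k$. Remove all other $k$-fold points by general position.

Now keep $n$ sheets with independent normals fixed, and translate the other $d$ sheets normally near $z$. This gives a $d$-parameter family with a single $k$-fold point. Its boundary can be joined to the base point within $\Imm^{(k)}$, since $k>n+1$. So the image contains monomials of arbitrarily large absolute degree, and the group is not finitely generated.

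The limit of the tower is $\hIBim_{\calB_m}(\calB_m,\calB_n^{(k)})$ by \cite[Theorem~11.2]{DT}. This is the homotopy limit of its arity truncations $X_j$. Each $X_j$ is a finite homotopy limit of the spaces $\calB_n^{(k)}(s)$, $s\leq j$. These spaces are equivalent to complements of finite unions of linear subspaces of codimension $(k-1)n\geq3$, and hence to simply connected finite complexes. So $\pi_iX_j$ is a finitely generated abelian group for $i\geq2$.

Suppose $\pi_{d-1}\holim_jX_j$ is countable. The group $\lim^1$ of a tower of countable abelian groups is zero or uncountable \cite{Gray}. The Milnor sequence therefore identifies $\pi_{d-1}\holim_jX_j$ with $\lim_j\pi_{d-1}X_j$. This is a countable completely metrizable group, so it is discrete by Baire's theorem. It thus injects into some $\pi_{d-1}X_j$ and is finitely generated.
\end{proof}

\end{document}
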